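\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\title[Essential spectrum and tree-width]{On the Essential Spectrum of Jacobi Operators on Graphs: Locality and Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

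\begin{document}

\begin{abstract}
We determine the locally finite graphs on which the essential spectrum of every self-adjoint Jacobi operator, bounded or not, can be recovered from local spectral measures at infinity. They are exactly the graphs of finite tree-width. For bounded operators on graphs of bounded degree, the formula in question is the Last--Simon formula in terms of $\mathcal R$-limits.

In Section 2 we show that on a graph of tree-width less than $k$ the norm and the essential norm of the resolvent are attained, up to a factor $11k^{5/2}$, on solutions with sources at $k$ vertices. Nothing is assumed about the degrees, the size of the coefficients or semiboundedness. In Section 3 we construct, on every graph of infinite tree-width, an operator which has essential spectrum although all of its local limits vanish. On graphs of bounded degree the resolvent estimate characterizes finite tree-width already for bounded Schr\"odinger operators. In Section 4 we specialize to trees, where we obtain a two-sided estimate for the distance to the essential spectrum, and a criterion for discrete spectrum, in terms of scalar $m$-functions.
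\end{abstract}

\maketitle

\section{Overview}

\subsection{Introduction}

\subsubsection*{Motivation and background}
No finite part of a graph affects the essential spectrum of an operator on it. One would therefore like to recover this set from what is seen near vertices that run off to infinity. For a bounded Schr\"odinger operator $H=\Delta+Q$ on $\mathbb N$ or $\mathbb Z^n$ this is done by the formula of Last and Simon \cite{LS},
\begin{equation}\label{eq:LS}
\sess(H)=\overline{\bigcup_{L\in\mathcal R(H)}\sigma(L)} .
\end{equation}
Here $\Delta\psi(v)=\sum_{u\sim v}(\psi(u)-\psi(v))$, and $\mathcal R(H)$ is the set of $\mathcal R$-limits, that is, of local limits of $H$ along sequences of vertices tending to infinity. Breuer, Denisov and Eliaz \cite{BDE} proved \eqref{eq:LS} on regular trees and found a graph on which it fails. Eliaz \cite{E} and Beckus--Eliaz \cite{BE} proved it under uniform sub-exponential growth. The thesis \cite{E} asks which geometric property of a graph is responsible for such a formula, and how far the argument for regular trees extends.

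The best sufficient condition known is Yu's property A. Under it \eqref{eq:LS} holds, even without the closure, by work of Georgescu \cite{Ge}, \v Spakula--Willett \cite{SW} and Hagger--Seifert \cite{HS}. This covers all trees of bounded degree. These results rest on uniformity: the space has bounded geometry, and the operator, or its resolvent, is a norm limit of operators of finite range. Both can fail when the degrees or the off-diagonal coefficients are unbounded. In that generality there are complete criteria on the half-line, through the work of Romanov--Woracek \cite{RW} and Remling--Scarbrough \cite{ReS} on canonical systems. On trees, the criteria known to us use positivity and concern the edge of the spectrum or its discreteness; see for instance \cite{EHP,Fu}.

We answer the geometric question for the class of all Jacobi operators. Throughout, $G$ is a countably infinite, locally finite graph. A \emph{Jacobi operator} on $G$ is a real symmetric matrix $H=(H_{uv})$ whose off-diagonal entries are nonnegative and vanish unless $u\sim v$, and which is essentially self-adjoint on the finitely supported functions. Its closure, with domain $\{\psi\in\ell^2(G):H\psi\in\ell^2(G)\}$, is also denoted by $H$. We write $R(z)=(H-z)^{-1}$, and $\mu_\xi$ for the spectral measure of a vector $\xi$.

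Shifts of an unbounded matrix need not converge, but normalized local spectral measures always have limit points. We use these in place of $\mathcal R$-limits.

\begin{definition}
A \emph{source of order $k$} is a nonzero vector $\xi=\alpha+1_AH\beta$, where $\alpha$ and $\beta$ are supported in a common set of at most $k$ vertices and $A\subseteq G$. A sequence of sources \emph{goes to infinity} if their orders are bounded and their supports eventually avoid each finite set. A \emph{limit measure} of $H$ is a vague limit of $\mu_{\xi_n}$ along such a sequence, normalized by $\|R(i)\xi_n\|=1$. The set of limit measures is denoted by $\mathcal M(H)$.
\end{definition}

If the degrees are at most $d$, a source of order $k$ is supported on at most $k(d+1)$ vertices. If $H$ is also bounded, the limit measures are finite sums of spectral measures of $\mathcal R$-limits, and the spectral measure of each vertex of each $\mathcal R$-limit occurs up to a factor. In that case \eqref{eq:LS} is the same as
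\begin{equation}\label{eq:main}
\sess(H)=\overline{\bigcup_{\nu\in\mathcal M(H)}\supp\nu}.
\end{equation}
To formulate a quantitative version we put, for non-real $z$,
\[
M_k(z)=\sup_\xi\frac{\|R(z)^2\xi\|}{\|R(z)\xi\|},\qquad
M_k^\infty(z)=\inf_{F\text{ finite}}\ \sup_{\xi|_F=0}\frac{\|R(z)^2\xi\|}{\|R(z)\xi\|},
\]
where $\xi$ runs over the sources of order $k$. Thus the resolvent is tested only on the solutions $R(z)\xi$.

A \emph{tree decomposition} of $G$ is a family of sets $B_t\subseteq G$, called bags, indexed by the nodes of a tree $\T$. Each vertex and each edge must lie in some bag, and the nodes whose bags contain a given vertex must form a connected set. The graph has \emph{tree-width} less than $k$ if it has a tree decomposition with $|B_t|\le k$ for all $t$.

\begin{theorem}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has finite tree-width.
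\item[(b)] Formula \eqref{eq:main} holds for every Jacobi operator on $G$.
\item[(c)] Every Jacobi operator on $G$ whose limit measures all vanish has purely discrete spectrum.
\item[(d)] There are $k$ and $C$ such that $\|R(z)\|\le CM_k(z)$ for every Jacobi operator on $G$ and every non-real $z$.
\end{enumerate}
If $G$ has bounded degree, they are also equivalent to the following.
\begin{enumerate}
\item[(e)] Statement {\rm(d)} holds for the bounded Schr\"odinger operators on $G$.
\end{enumerate}
\end{theorem}

The positive half comes from an estimate in which the constant depends on nothing but the tree-width. We use the convention $1/\dist(z,\emptyset)=0$.

\begin{theorem}\label{thm:test}
Let $H$ be a Jacobi operator on a graph of tree-width less than $k$. For every non-real $z$,
\begin{align*}
M_k(z)&\le\frac1{\dist(z,\sigma(H))}\le 11k^{5/2}M_k(z),\\
M_k^\infty(z)&\le\frac1{\dist(z,\sess(H))}\le 11k^{5/2}M_k^\infty(z).
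\end{align*}
On a tree these hold with $k=2$, even if only sources supported on the two ends of an edge are used.
\end{theorem}

On every other graph, $\mathbb Z^2$ for example, the limit measures can miss the entire essential spectrum.

\begin{theorem}\label{thm:counter}
Let $G$ have infinite tree-width.
\begin{enumerate}
\item[(i)] Some Jacobi operator on $G$ has $\sess(H)\neq\emptyset$ and $\mathcal M(H)=\{0\}$.
\item[(ii)] For all $k$ and $C$ there are a Jacobi operator on $G$ and a non-real $z$ with $\|R(z)\|>CM_k(z)$. If $G$ has bounded degree, the operator can be taken to be a bounded Schr\"odinger operator.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:test} uses no partition of unity. The square summable solutions on the branches of a tree decomposition form a filtration, and the resolvent splits into a diagonal part and two paraproducts with respect to it. This is the scheme of the $T1$ theorems for well localized operators of Nazarov--Treil--Volberg \cite{NTV} and Bickel--Culiuc--Treil--Wick \cite{BCTW}. The paraproducts are controlled by the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}, whose proof we adapt. Theorem \ref{thm:counter} starts, like the example of \cite{BDE}, from the constant function on a large regular graph. We simulate that graph in the plane, using the crossover familiar from planar circuits \cite{Mc}, and then place it in $G$ by the grid theorem.

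\subsection{Preliminaries}\label{sec:prelim}
Inner products are linear in the second variable. The operator $R(z)$ is normal, with adjoint $R(\bar z)$. Its norm is $1/\dist(z,\sigma(H))$, and its distance from the compact operators is $1/\dist(z,\sess(H))$.

In a tree decomposition of $G$ we may assume that $\T$ is countable and that each vertex lies in finitely many bags. To arrange this, choose for each vertex and each edge one node whose bag contains it. Keep a vertex $v$ only on the finite subtree spanned by the nodes chosen for $v$ and its edges, and keep only the part of $\T$ spanned by all chosen nodes.

Section 3 uses four results from graph theory.
\begin{enumerate}
\item[(G1)] If all finite subgraphs of a graph have tree-width less than $k$, so does the graph. This is due to Thomas; see \cite{Th}.
\item[(G2)] If $F$ is a finite planar graph of maximal degree at most $3$, every finite graph of sufficiently large tree-width contains a subdivision of $F$. This is the grid theorem \cite{RS}.
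\item[(G3)] If $F$ is a finite planar graph, every finite graph of maximal degree at most $d$ and of tree-width sufficiently large in terms of $F$ and $d$ contains $F$ as an induced minor. That is, $F$ arises from an induced subgraph by contracting edges. This is Korhonen's theorem \cite{Ko} for grids, together with the fact that each planar graph is an induced minor of a grid.
\item[(G4)] There are $\gamma>0$ and arbitrarily large $3$-regular graphs on which $-\Delta\ge\gamma$ on the orthogonal complement of the constants; see \cite{HLW}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:char}}
We deduce the characterization from the other two theorems. The first step is valid on any graph.

\begin{lemma}\label{lem:easy}
For every Jacobi operator, $M_k^\infty(z)\le1/\dist(z,\sess(H))$, and each limit measure is supported in $\sess(H)$.
\end{lemma}

\begin{proof}
Let $\xi_n$ go to infinity and put $u_n=R(z)\xi_n/\|R(z)\xi_n\|$. By local finiteness, a weak limit point $u$ of this sequence solves $(H-z)u=0$ at every vertex. Hence $u$ is in the domain of $H$, and $u=0$. So $u_n\to0$ weakly, and compact operators map $u_n$ to a null sequence. This gives the inequality. If $f\in C_c(\mathbb R\setminus\sess(H))$, then $(1+H^2)f(H)$ has finite rank. Taking $z=i$ and $\|R(i)\xi_n\|=1$, we get $\int f\,d\mu_{\xi_n}=\langle u_n,(1+H^2)f(H)u_n\rangle\to0$.
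\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
By Theorem \ref{thm:test}, (a) implies (d) and (e). By Theorem \ref{thm:counter}, each of (c), (d), (e) implies (a). Clearly (b) implies (c). It remains to derive from (a) the inclusion of $\sess(H)$ in the right side of \eqref{eq:main}.

Let $\lambda\in\sess(H)$, $\eta>0$, $z=\lambda+i\eta$ and $C=11k^{5/2}$. Theorem \ref{thm:test} gives sources $\xi_n$ going to infinity with $\|R(z)^2\xi_n\|\ge\|R(z)\xi_n\|/(2C\eta)$. Let $I=[\lambda-4C\eta,\lambda+4C\eta]$. Splitting the spectral integral into its parts on and off $I$,
\[
\|R(z)^2\xi_n\|^2\le\eta^{-4}\mu_{\xi_n}(I)+(4C\eta)^{-2}\|R(z)\xi_n\|^2 .
\]
Therefore
\begin{equation}\label{eq:mass}
\mu_{\xi_n}(I)\ge\frac{3\eta^2}{16C^2}\|R(z)\xi_n\|^2 .
\end{equation}
Normalize by $\|R(i)\xi_n\|=1$. Then the measures are locally uniformly bounded, and $\|R(z)\xi_n\|$ is bounded below. A subsequence converges vaguely to some $\nu\in\mathcal M(H)$, and $\nu(I)>0$ because $I$ is compact. Now let $\eta\to0$.
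\end{proof}

\subsection{Summary and further directions}
Finite tree-width is the exact condition for the local description \eqref{eq:main} of the essential spectrum of all Jacobi operators. On graphs of bounded degree it is also the exact condition for the resolvent estimate (e) for bounded Schr\"odinger operators. It is not necessary for the qualitative formula \eqref{eq:LS} for bounded Schr\"odinger operators, which holds on $\mathbb Z^n$, and we do not characterize that larger class of graphs.

The operator in Theorem \ref{thm:counter}(i) is not semibounded, and the planar simulation uses this. We do not know whether \eqref{eq:main} holds for all weighted Laplacians on planar graphs. We also do not know the best dependence on $k$ in Theorem \ref{thm:test}.

\section{Testing the resolvent on graphs of finite tree-width}

This section contains the proof of Theorem \ref{thm:test}. We first build two orthogonal decompositions of $\ell^2(G)$ out of solutions, and then estimate the three pieces into which they split the resolvent.

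\subsection{Definitions and notations}
Fix $H$ and a non-real $z$, and write $R=R(z)$. Fix a tree decomposition as in Section \ref{sec:prelim}, with $|B_t|\le k$, and choose a root. We write $s\preceq t$ if $s$ is $t$ or a descendant of $t$. The letter $c$ runs over the children of the node under discussion.

Let $A_t$ be the set of vertices that occur only in bags $B_s$ with $s\preceq t$. Let $P_t$ be multiplication by $1_{A_t}$, and let $S_t=B_t\setminus A_t$. By the definition of a tree decomposition, every neighbor of $A_t$ outside $A_t$ lies in $S_t$, and
\[
S_c\subseteq B_t,\qquad A_t=(A_t\cap B_t)\sqcup\bigsqcup_cA_c .
\]
At the root, $A_t=G$ and $S_t=\emptyset$.

Only finitely many edges leave $A_t$. Removing them is a bounded perturbation, so the matrix $P_tHP_t$ is essentially self-adjoint on $\ell^2(A_t)$. Denote its closure by $H_t$, and define
\[
\V_t=(H_t-z)^{-1}P_tH\,\ell^2(S_t),\qquad \Z_t=\ell^2(B_t)+P_tH\,\ell^2(S_t).
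\]
Then $\dim\V_t\le k$, and the nonzero elements of $\Z_t$ are sources of order $k$.

\begin{lemma}\label{lem:weyl}
{\rm(i)} If $u\in\ell^2(G)$ and $(H-z)u=0$ on $A_t$, then $P_tu\in\V_t$.

{\rm(ii)} If $s\preceq t$, then $P_s\V_t\subseteq\V_s$.

{\rm(iii)} $\V_t\subseteq R\Z_t$.
\end{lemma}

\begin{proof}
The equation in (i) reads $(H_t-z)P_tu=-P_tH1_{S_t}u$, which proves (i). Now let $\psi=(H_t-z)^{-1}P_tH\beta$ with $\beta\in\ell^2(S_t)$. The function $\psi-\beta$ solves the homogeneous equation on $A_t$, hence on $A_s$, and (i) gives (ii). Finally, $(H-z)\psi$ equals $H\beta$ on $A_t$ and vanishes outside $A_t\cup S_t$. So it belongs to $\Z_t$.
\end{proof}

By (ii), $\V_t$ is contained in
\[
\W_t=\ell^2(A_t\cap B_t)\oplus\bigoplus_c\V_c .
\]
This space has finite dimension, since $\V_c=0$ unless $A_c$ contains a neighbor of $B_t$. Let $E_t$ and $D_t$ be the orthogonal projections onto $\V_t$ and $\W_t\ominus\V_t$. The objects obtained with $\bar z$ in place of $z$ are denoted by $\V_t'$, $\W_t'$, $E_t'$, $D_t'$.

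\begin{lemma}\label{lem:split}
The projections $D_t$ are mutually orthogonal and sum to the identity, and so do the $D_t'$. Moreover
\begin{equation}\label{eq:local}
D_tR=D_tRP_t,\qquad RD_t'=P_tRD_t',
\end{equation}
and
\begin{equation}\label{eq:split}
R=\sum_tD_tRE_t'+\sum_tD_tRD_t'+\sum_tE_tRD_t' ,
\end{equation}
in the sense of matrix elements $\langle g,\,\cdot\,f\rangle$ with $f\in\ran D_s'$ and $g\in\ran D_r$, for any nodes $s,r$.
\end{lemma}

\begin{proof}
If $s$ and $t$ are incomparable, then $A_s\cap A_t=\emptyset$. If $s\prec t$, then $P_s\W_t\subseteq\V_s$ by Lemma \ref{lem:weyl}(ii), so $\W_t\perp\ran D_s$. This proves orthogonality. Since $\V_t=0$ at the root, induction along the path from the root shows that $\W_t$ lies in the span of the ranges of the $D_s$ with $s\succeq t$. Each vertex belongs to some $A_t\cap B_t$, so the sum of the $D_t$ is the identity.

If $f$ vanishes on $A_t$, then $P_tRf\in\V_t$ by Lemma \ref{lem:weyl}(i), and so $D_tRf=0$. This is the first identity in \eqref{eq:local}. The second is the adjoint of the first for $\bar z$.

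The matrix element of the right side of \eqref{eq:split} is
\[
\langle g,RE_r'f\rangle+\delta_{rs}\langle g,Rf\rangle+\langle E_sg,Rf\rangle .
\]
If $r=s$, the first and third terms vanish. If $r\prec s$, then $E_sg=0$ and $E_r'f=P_rf$, so the sum is $\langle g,Rf\rangle$ by \eqref{eq:local}. The case $s\prec r$ is symmetric. If $r$ and $s$ are incomparable, all three terms vanish, and so does $\langle g,Rf\rangle$ by \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}
Let $\T_0$ be a finite, possibly empty, set of nodes that contains the ancestors of its members. Let $M$ be a number such that
\begin{equation}\label{eq:hyp}
\|R^2\xi\|\le M\|R\xi\|\qquad(\xi\in\Z_t,\ t\notin\T_0).
\end{equation}
By normality, $R$ and $R^*$ have norm at most $M$ on $R\Z_t$ and on $R^*\Z_t$ for these $t$. In particular this holds on $\V_t$ and on $\V_t'$. It also holds on $\Z_t$, because $\|R\xi\|^2\le\|\xi\|\,\|R^*R\xi\|\le M\|\xi\|\,\|R\xi\|$.

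We need two lemmas, whose proofs follow that of the theorem.

\begin{lemma}\label{lem:diag}
If $t\notin\T_0$ and $\psi\in\W_t'$, then $\|R\psi\|\le\sqrt{2k+4}\,M\|\psi\|$.
\end{lemma}

\begin{lemma}\label{lem:carleson}
Fix a node $r$. Let $\Gamma_t=\Gamma_tE_t'$, $t\preceq r$, be operators on $\ell^2(G)$ such that
\[
\sum_{s\preceq t}\|\Gamma_s\psi\|^2\le M^2\|\psi\|^2\qquad(t\preceq r,\ \psi\in\V_t').
\]
Then $\sum_{t\preceq r}\|\Gamma_tf\|^2\le16k^5M^2\|P_rf\|^2$ for all $f\in\ell^2(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The first lower bound is trivial and the second is Lemma \ref{lem:easy}. For the upper bounds, note that the terms of \eqref{eq:split} with $t\in\T_0$ form an operator $R_0$ of finite rank. We estimate the remaining terms.

Put $\Gamma_t=D_tRE_t'$. Let $t\notin\T_0$, $\psi\in\V_t'$ and $s\preceq t$. Then $E_s'\psi=P_s\psi$, so $\Gamma_s\psi=D_sR\psi$ by \eqref{eq:local}. Hence
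\[
\sum_{s\preceq t}\|\Gamma_s\psi\|^2\le\|R\psi\|^2\le M^2\|\psi\|^2 .
\]
Apply Lemma \ref{lem:carleson} at each maximal node $r$ of $\T\setminus\T_0$. The sets $A_r$ are disjoint and the $\Gamma_t$ have orthogonal ranges. So the first sum in \eqref{eq:split}, taken over $t\notin\T_0$, has norm at most $4k^{5/2}M$. The third sum is the adjoint of the first with $z$ and $\bar z$ exchanged, and obeys the same bound. By Lemma \ref{lem:diag} and orthogonality, the second has norm at most $\sqrt{2k+4}\,M$. Thus
\[
\|R-R_0\|\le11k^{5/2}M .
\]

For $\T_0=\emptyset$ we have $R_0=0$, and $M=M_k(z)$ satisfies \eqref{eq:hyp}. This proves the first upper bound. Given a finite set $F\subset G$, let $\T_0$ consist of the nodes whose bags contain a vertex of $F$ or a neighbor of one, together with their ancestors. Then all elements of $\Z_t$, $t\notin\T_0$, vanish on $F$. Taking the infimum over $F$ proves the second upper bound.

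If $G$ is a tree, take $\T=G$ and let $B_v$ consist of $v$ and its parent. Then $\Z_v=\ell^2(B_v)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
Let $\Pi$ be the orthogonal projection onto $R\,\ell^2(B_t)$. It has rank at most $k$, and $\|\Pi R\|=\|R^*\Pi\|\le M$. Call a child $c$ \emph{heavy} if $\|\Pi P_c\|^2>1/2$, and \emph{light} otherwise. Since $\sum_c\|\Pi P_c\|^2\le\tr\Pi\le k$, at most $2k$ children are heavy.

Write $\psi=\psi_0+\sum_c\psi_c$ with $\psi_0\in\ell^2(A_t\cap B_t)$ and $\psi_c\in\V_c'$. On each summand $R$ is bounded by $M$. Put $y_c=(H_c-z)^{-1}\psi_c\in\ell^2(A_c)$. The vector $(H-z)y_c-\psi_c$ is supported in $S_c\subseteq B_t$, so
\[
(1-\Pi)R\psi_c=(1-\Pi)y_c .
\]
For a light child it follows that $\|y_c\|^2\le2\|(1-\Pi)y_c\|^2\le2M^2\|\psi_c\|^2$. The $y_c$ have disjoint supports. Therefore
\begin{align*}
\|(1-\Pi)R\psi\|&\le M\|\psi_0\|+M\sum_{c\text{ heavy}}\|\psi_c\|+\sqrt2M\Big(\sum_{c\text{ light}}\|\psi_c\|^2\Big)^{1/2}\\
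&\le\sqrt{2k+3}\,M\|\psi\| .
\end{align*}
Adding $\|\Pi R\psi\|^2\le M^2\|\psi\|^2$ to the square of this gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:carleson}]
This is the argument of \cite{CT}, with the Bellman function written as a minimum. The case $M=0$ is trivial, so by scaling let $M=1$. Define $X_t$ on $\V_t'$ by $\langle\psi,X_t\psi\rangle=\sum_{s\preceq t}\|\Gamma_s\psi\|^2$. Then $0\le X_t\le1$. For $a>0$ let
\[
b_t=\min_{\psi\in\V_t'}\Big(\|P_tf-\psi\|^2+a\langle\psi,X_t\psi\rangle\Big).
\]
The minimum is attained at $\psi_t(a)=(1+aX_t)^{-1}E_t'f$. For each child $c$, the vector $P_c\psi_t(a)\in\V_c'$ is a competitor in the definition of $b_c$. Also $\Gamma_s=\Gamma_sP_c$ for $s\preceq c$. Hence
\[
b_t\ge a\|\Gamma_t\psi_t(a)\|^2+\sum_cb_c .
\]
Iterating, and using $b_t\ge0$ and $b_r\le\|P_rf\|^2$, we obtain
\begin{equation}\label{eq:bellman}
\sum_{t\preceq r}\|\Gamma_t\psi_t(a)\|^2\le a^{-1}\|P_rf\|^2 .
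\end{equation}

It remains to pass to $a=0$. By Cramer's rule, $p_t(a)=\det(1+aX_t)\,\Gamma_t\psi_t(a)$ is a vector-valued polynomial of degree less than $k$, and $p_t(0)=\Gamma_tf$. The determinant is at most $e$ for $0\le a\le1/k$. The orthonormal polynomials $\pi_j$ for the measure $x\,dx$ on $[0,1]$ are Jacobi polynomials, with $\pi_j(0)^2=2(j+1)^3$. So every polynomial $p$ of degree less than $k$ satisfies $\|p(0)\|^2\le2k^4\int_0^1\|p(x)\|^2x\,dx$. Consequently
\[
\|\Gamma_tf\|^2\le2e^2k^4\int_0^1\|\Gamma_t\psi_t(x/k)\|^2\,x\,dx .
\]
By \eqref{eq:bellman}, the sum over $t\preceq r$ is at most $2e^2k^5\|P_rf\|^2$, and $2e^2<16$.
\end{proof}

\section{A counterexample on every graph of infinite tree-width}

In this section we prove Theorem \ref{thm:counter}. The constant function on an expander is nearly invisible to sources of small support. We carry this property first to a planar graph, and from there to any graph that contains a large enough planar pattern.

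For a bounded self-adjoint matrix $h$ put
\[
\rho_m(h)=\sup\left\{\frac{\|(h-i)^{-2}\xi\|}{\|(h-i)^{-1}\xi\|}:\ 0<|\supp\xi|\le m\right\}.
\]
An \emph{inflation} of a finite graph $F$ is a finite graph whose vertex set is partitioned into nonempty connected sets $V_a$ and $V_e$, indexed by the vertices $a$ and the edges $e$ of $F$. Two of these sets are required to be joined by an edge exactly when they are $V_a$ and $V_e$ with $a\in e$.

\begin{prop}\label{prop:block}
For each $m$ there is a finite planar graph $F_m$ of maximal degree at most $3$ with the following property. On every inflation of $F_m$ there are a Schr\"odinger operator $H'$ and a number $\varepsilon>0$ such that
\[
\|(\varepsilon^{-1}H'-i)^{-1}\|>\tfrac12,\qquad \rho_m(\varepsilon^{-1}H')<\tfrac1m .
\]
\end{prop}

All the limiting procedures below are instances of one lemma.

\begin{lemma}\label{lem:transfer}
Let $h$ be a symmetric matrix on a finite set $X$, let $h_n$ be bounded self-adjoint operators on $\ell^2(X')$, and let $\Phi:\ell^2(X)\to\ell^2(X')$ be an isometry. Suppose there are operators $\Phi_n$, $\Psi_n$ such that, in norm,
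\[
\Phi_n\to\Phi,\qquad h_n\Phi_n\to\Phi h,\qquad \Psi_n\to0,\qquad h_n\Psi_n\to1-\Phi\Phi^* .
\]
Suppose also that each row of $\Phi_n$ has at most $l$ nonzero entries. Then $\|(h_n-i)^{-1}\|\to\|(h-i)^{-1}\|$ and $\limsup_n\rho_m(h_n)\le\rho_{lm}(h)$.
\end{lemma}

\begin{proof}
Write $r_n=(h_n-i)^{-1}$ and $r=(h-i)^{-1}$. Applying the contractions $r_n$ to $(h_n-i)\Phi_n$ and to $(h_n-i)\Psi_n$ gives $r_n\Phi\to\Phi r$ and $r_n(1-\Phi\Phi^*)\to0$. So $r_n\to\Phi r\Phi^*$.

Let $|\supp\xi|\le m$, and let $u=r_n\xi$ have norm one. The vector $\zeta=\Phi_n^*\xi$ has at most $lm$ nonzero entries, and
\[
\zeta=\Phi_n^*(h_n-i)u=(h-i)\Phi^*u+o(1),
\]
uniformly in $\xi$. Thus $r\zeta=\Phi^*u+o(1)$, and $\|r_nu\|=\|r^2\zeta\|+o(1)\le\rho_{lm}(h)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
We assume Proposition \ref{prop:block} for the moment.

\begin{proof}
Deleting finitely many vertices from $G$ leaves a graph of infinite tree-width. Let $\widetilde F_m$ be $F_m$ with every edge subdivided once. By (G1) and (G2), $G$ contains pairwise disjoint subdivisions $G_m$ of the graphs $\widetilde F_m$. Each $G_m$ is an inflation of $F_m$ of maximal degree at most $3$. Let $h_m=\varepsilon_m^{-1}H_m'$ be the matrix on $G_m$ given by the proposition.

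Fix $m_0$. Let $H$ be the direct sum of the $h_m$, $m\ge m_0$, and of a diagonal matrix with entries $m_0,m_0+1,\dots$ on the remaining vertices. As a direct sum of finite matrices, $H$ is a Jacobi operator on $G$. Each $h_m$ has an eigenvalue in $[-2,2]$, so $\sess(H)\ne\emptyset$.

A source of order $k$ for $H$ is supported on at most $4k$ vertices. Decomposing it along the direct sum, and using $\rho_{4k}(h_m)<1/m$ for $m\ge4k$, we find $M_k^\infty(i)=0$ for every $k$. Hence $\int(1+x^2)^{-2}d\mu_{\xi_n}\to0$ along every normalized sequence of sources going to infinity. This proves (i). If $m_0\ge4k$, the same decomposition gives $M_k(i)\le1/m_0$, while $\|R(i)\|>1/2$. This proves the first statement of (ii).

Now let the degrees of $G$ be at most $d$, and take $m\ge kd(d+1)$. By (G1), and (G3) applied to $\widetilde F_m$, some finite induced subgraph $G'$ of $G$ is an inflation of $F_m$. Take $H'$ and $\varepsilon$ from the proposition. Let $H^{(q)}$ be the bounded Schr\"odinger operator on $G$ whose matrix agrees with $H'$ on $G'$ and has diagonal entries $-q$ on $O=G\setminus G'$. Let $\A$ be the adjacency matrix of $G$ and $\Phi$ the inclusion of $\ell^2(G')$. As $q\to\infty$, Lemma \ref{lem:transfer} applies to $\varepsilon^{-1}H^{(q)}$ and $h=\varepsilon^{-1}H'$, with
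\[
\Phi_q=\Phi+q^{-1}1_O\A\Phi,\qquad\Psi_q=-\varepsilon q^{-1}1_O,\qquad l=d .
\]
Sources of order $k$ are supported on at most $k(d+1)$ vertices. So for large $q$ the operator $H^{(q)}$ satisfies $\varepsilon\|R(i\varepsilon)\|>1/2$ and $\varepsilon M_k(i\varepsilon)<1/m$. As $m$ can be arbitrarily large, (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}

\begin{proof}
\emph{Step 1: an expander.} Let $X$ be a graph from (G4) with $n$ vertices. Put $\Lambda=-\Delta_X$ and $\kappa=n^{1/4}$. Then $0\le\Lambda\le6$ and $\|(\kappa\Lambda-i)^{-1}\|=1$. A unit vector supported on $j$ vertices has a component of norm at most $\sqrt{j/n}$ along the constants. Hence
\[
\rho_j(\kappa\Lambda)\le(6\kappa+1)\Big(\sqrt{j/n}+(\gamma\kappa)^{-2}\Big).
\]
We fix $n$ so large that $\rho_{36m}(\kappa\Lambda)<1/m$.

\emph{Step 2: a planar graph.} Regard $x\in\ell^2(X)$ as the input of the following linear computation. Make three copies of each $x(a)$, one for each edge at $a$. Arrange these $3n$ variables in a row, with copies of the same input next to each other. Then exchange neighbors in the row until the two copies belonging to each edge stand side by side. An exchange of $\alpha$ and $\beta$ is carried out by the three equations
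\begin{equation}\label{eq:swap}
\omega=\alpha+\beta,\qquad\beta'=\omega-\alpha,\qquad\alpha'=\omega-\beta,
\end{equation}
after which $\beta',\alpha'$ replace $\alpha,\beta$ in the row. Finally, subtract the two members of each pair. The results $y(ab)=x(a)-x(b)$ are the outputs, and $\|y\|^2=\langle x,\Lambda x\rangle$.

Form the graph whose vertices are the inputs, the computed variables and the equations, each equation being joined to the quantities that occur in it. Its degrees are at most $3$. It is planar, because \eqref{eq:swap} can be drawn without a crossing. Indeed, put the first equation between $\alpha$ and $\beta$, put $\omega$ below it, and put the second and third equations below $\alpha$ and $\beta$ respectively, on the two sides of $\omega$.

Let $w$ be the vector of computed variables. The equations read $\mathsf Aw=\mathsf Bx$, with $\mathsf A$ triangular and invertible, and $y=\mathsf Cw$, where $\mathsf C$ selects the outputs. Introduce one coordinate $p_j$ for each equation, and define
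\[
L(x,w,p)=\big(-\mathsf B^\top p,\ \ \kappa\mathsf C^\top\mathsf Cw+\mathsf A^\top p,\ \ \mathsf Aw-\mathsf Bx\big).
\]
This matrix is symmetric. Its off-diagonal entries are $\pm1$ on the edges of our graph and zero elsewhere, and its block on the coordinates $(w,p)$ is invertible. Put
\[
Kx=(x,w,p),\qquad w=\mathsf A^{-1}\mathsf Bx,\qquad p=-\kappa(\mathsf C\mathsf A^{-1})^\top\mathsf Cw .
\]
Then $LK=\Phi\,\kappa\Lambda$, where $\Phi$ is the inclusion of $\ell^2(X)$.

The rows of $K$ are sparse. Each coordinate of $w$ depends on at most two inputs. The $j$-th column of $\mathsf C\mathsf A^{-1}$ is the response of the outputs to an error in the $j$-th equation. Such an error alters one output, or at most two variables of the row, which later exchanges only move around. So the column has at most two nonzero entries, and $p_j$ depends on at most four inputs.

To make the off-diagonal entries positive we subdivide every edge. If its entry is $s=\pm1$, give the new vertex the diagonal entry $-s$, give the two new edges the entry $1$, and subtract $s$ from the diagonal entries of both old ends. Extend $Kx$ to the new vertex by $s$ times the sum of its values at the two ends. Eliminating the new vertices restores the old matrix. Let $F_m$ be the subdivided graph, let $Y=F_m\setminus X$, and keep the names $L$ and $K$. Then $L_{YY}$ is invertible, $LK=\Phi\,\kappa\Lambda$, and each row of $K$ has at most six nonzero entries.

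Let $\Sigma_\tau=1_X+\tau1_Y$. As $\tau\to\infty$, Lemma \ref{lem:transfer} applies to $\Sigma_\tau L\Sigma_\tau$ and $\kappa\Lambda$, with
\[
\Phi_\tau=\Sigma_\tau^{-1}K,\qquad\Psi_\tau=\tau^{-2}L_{YY}^{-1}1_Y,\qquad l=6 .
\]
For large $\tau$ we obtain a matrix $h=\Sigma_\tau L\Sigma_\tau$ on $F_m$, with positive entries on the edges, such that
\begin{equation}\label{eq:planar}
\|(h-i)^{-1}\|>\tfrac12,\qquad\rho_{6m}(h)<\tfrac1m .
\end{equation}

\emph{Step 3: an inflation.} Consider an inflation of $F_m$, with adjacency matrix $\A$. Let $U=\bigcup_aV_a$, and let $\varphi_a$ be the normalized indicator of $V_a$. From now on $\Phi$ denotes the isometry $\delta_a\mapsto\varphi_a$. We take $H'$ to be $\A$ plus a diagonal matrix that equals a large negative constant $-q_e$ on each $V_e$. For $f\in\ell^2(U)$ put
\[
Nf=f+\sum_e(q_e-\A_{V_eV_e})^{-1}1_{V_e}\A f .
\]
Then $H'Nf$ vanishes off $U$. So $H'N=S$, where $S$ is the Schur complement of $H'$ on $\ell^2(U)$.

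For large $q_e$ the matrix $(q_e-\A_{V_eV_e})^{-1}$ has positive entries, which decrease to zero as $q_e\to\infty$. Hence, for each small $\varepsilon>0$, we can choose the $q_e$ so that
\[
\langle\varphi_a,S\varphi_b\rangle=\varepsilon h_{ab}\qquad\text{for every edge }e=ab,
\]
and $q_e\to\infty$ as $\varepsilon\to0$. The block of $S$ between $V_a$ and $V_b$ has nonnegative entries, so it is $O(\varepsilon)$. The blocks between non-adjacent $a\ne b$ vanish. Choose the diagonal of $H'$ on $V_a$ so that $1_{V_a}S\varphi_a=\varepsilon h_{aa}\varphi_a$. Then
\[
S\Phi=\varepsilon\Phi h+\varepsilon Z,\qquad\text{where }Z=O(1)\text{ and }\Phi^*Z=0 .
\]
Moreover $S\to S_0=\bigoplus_a\Delta_{V_a}$, and $\ker S_0=\ran\Phi$. Let $S_0^+$ be the inverse of $S_0$ on the orthogonal complement of its kernel, extended by zero. Define
\[
\Phi_\varepsilon=N(\Phi-\varepsilon S_0^+Z),\qquad
\Psi_\varepsilon=\varepsilon NS_0^+1_U-\varepsilon\sum_eq_e^{-1}1_{V_e}.
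\]
As $\varepsilon\to0$ we have $\Phi_\varepsilon\to\Phi$ and $\Psi_\varepsilon\to0$, and
\[
\varepsilon^{-1}H'\Phi_\varepsilon=\Phi h+(S_0-S)S_0^+Z\to\Phi h,\qquad
\varepsilon^{-1}H'\Psi_\varepsilon\to1-\Phi\Phi^* .
\]
A row of $\Phi_\varepsilon$ indexed by a vertex of $V_a$ is supported on $a$ and its neighbors. A row indexed by a vertex of $V_e$ is supported on the ends of $e$ and their neighbors. So Lemma \ref{lem:transfer} applies with $l=6$, and \eqref{eq:planar} gives the proposition for small $\varepsilon$.
\end{proof}

\section{Characterizing $\sess(H)$ on trees}

On a tree the quantity tested in Theorem \ref{thm:test} can be computed from scalar $m$-functions. We do this first, then return to bounded operators, and close with two examples.

\subsection{A criterion in terms of $m$-functions}
Let $H$ be a Jacobi operator on a locally finite tree. Deleting an edge $uv$ leaves two branches. Let $H^{uv}$ be the restriction of $H$ to the branch containing $u$, and let $m_{uv}(z)=\langle\delta_u,(H^{uv}-z)^{-1}\delta_u\rangle$. For $\im z>0$ define
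\[
\theta_{uv}(z)=\frac{\im z\cdot m_{uv}'(z)}{\im m_{uv}(z)}\cdot
\frac{1-H_{uv}^2\,\overline{m_{uv}(z)}\,m_{vu}(z)}{1-H_{uv}^2\,m_{uv}(z)\,m_{vu}(z)} .
\]
The first factor is a hyperbolic derivative and the second is a reflection coefficient. Let
\[
\Theta(z)=\limsup\big(1-\re\theta_{uv}(z)\big),
\]
where the directed edge $(u,v)$ tends to infinity.

\begin{theorem}\label{thm:tree}
For every Jacobi operator on a locally finite tree, and $\im z>0$,
\[
\frac12\,\Theta(z)\le\frac{(\im z)^2}{\dist(z,\sess(H))^2}\le3872\,\Theta(z).
\]
In particular, the spectrum of $H$ is purely discrete if and only if $\theta_{uv}(i)\to1$.
\end{theorem}

\begin{proof}
Write $\eta=\im z$, $m=m_{uv}(z)$, $R_0=(H^{uv}-z)^{-1}$ and $\psi=\psi_{uv}=R_0\delta_u$. Then $\|\psi\|^2=\im m/\eta$. By the rank-one perturbation formula, the compression of $R$ to the branch of $u$ is
\[
R_0+g\,\langle\delta_u,R_0\,\cdot\,\rangle\psi,\qquad g=\frac{H_{uv}^2m_{vu}}{1-H_{uv}^2m_{uv}m_{vu}} .
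\]
Since $2i\eta R_0^*R_0=R_0-R_0^*$ and $\langle\delta_u,R_0\psi\rangle=m'$, we get
\[
2i\eta\langle\psi,R\psi\rangle=m'-\|\psi\|^2+2i\,g\,m'\im m=(\theta_{uv}-1)\|\psi\|^2 .
\]
The operator $1+2i\eta R$ is unitary, so $|\theta_{uv}|\le1$. Taking real parts, and using $\im\langle\psi,R\psi\rangle=\eta\|R\psi\|^2$, gives
\[
2\eta^2\|R\psi_{uv}\|^2=(1-\re\theta_{uv})\|\psi_{uv}\|^2 .
\]
The vectors $\psi_{uv}$ and $\psi_{vu}$ form an orthogonal basis of $R\,\ell^2(\{u,v\})$. So the squared norm of $R$ on this space is at least the larger of the two ratios $\|R\psi\|^2/\|\psi\|^2$, and at most twice that. Now apply Theorem \ref{thm:test}, with $(11\cdot2^{5/2})^2=3872$.
\end{proof}

For bounded operators we obtain a quantitative form of \eqref{eq:LS} that does not depend on the degrees.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. If $H$ is a bounded Jacobi operator on a locally finite tree, $\lambda\in\sess(H)$ and $0<\varepsilon\le\|H\|$, then
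\[
\limsup_{v\to\infty}\mu_{\delta_v}\big([\lambda-\varepsilon,\lambda+\varepsilon]\big)\ge c\,\varepsilon^2/\|H\|^2 .
\]
If the degrees are bounded, the spectral measure at the root of some $\mathcal R$-limit satisfies the same bound.
\end{corollary}

\begin{proof}
Use \eqref{eq:mass} with $4C\eta=\varepsilon$ and with sources $\xi$ supported on edges $uv$. We have $\|R(z)\xi\|\ge\|\xi\|/(3\|H\|)$ and $\mu_\xi(I)\le\|\xi\|^2(\mu_{\delta_u}(I)+\mu_{\delta_v}(I))$, which gives the bound. If the degrees are bounded, a subsequence of the vertices yields an $\mathcal R$-limit. The moments of the spectral measures converge along it, and the bound passes to the limit.
\end{proof}

\subsection{Examples}

\subsubsection*{The normalization is needed}
Attach $n$ leaves to the $n$-th vertex of a half-line, and let $H=\Delta$. The spectral measure of the $n$-th vertex has mean $-(n+2)$ and variance $n+2$, so it tends vaguely to zero. The delta function of one of its leaves is within $n^{-1/2}$ of the eigenspace of $-1$. So the limits of the measures $\mu_{\delta_v}$ see only the point $-1$. Yet $0\in\sess(H)$, because the indicator $\chi_n$ of the $n$-th star satisfies $\|\Delta\chi_n\|^2=6$ and $\|\chi_n\|^2=n+1$. By Theorem \ref{thm:char}, the limit measures, normalized by $\|R(i)\xi\|=1$, do recover this point.

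\subsubsection*{The closure is needed}
We modify the sparse potential of \cite[Section 3.5]{E}. Let each vertex of generation $j$ of a rooted tree have $j+2$ children, joined to it with the weight $(j+2)^{-1/2}$. Let the diagonal entry be $1$ when $j$ is a square and $0$ otherwise. This operator $H$ is bounded. It is a direct sum of copies of the tails of the half-line Jacobi matrix $J$ with the same diagonal and with unit off-diagonal entries. A vector in generation $j$ with zero sum over each family of siblings is the first basis vector of a copy of the $j$-th tail.

Consider a unit vector supported on the children of a distant vertex $v$. It is the sum of a zero-sum vector and a multiple of the indicator of these children. Also, $\delta_v$ is itself within $o(1)$ of a zero-sum vector. So, up to $o(1)$, our vector is a combination of the first basis vector of one tail and the second basis vector of another. A source of order $k$ is an orthogonal sum of at most $3k$ vectors supported on families of siblings. Hence each limit measure is supported in a finite union of spectra of strong limits of tails.

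Such a limit is the free half-line matrix with at most one diagonal entry changed to $1$. On $\mathbb Z$, one such entry produces the simple isolated top eigenvalue $\sqrt5$, with a nowhere vanishing eigenfunction. The half-line spectra therefore lie strictly below $\sqrt5$. On the other hand, $\sqrt5\in\sess(J)\subseteq\sess(H)$. So the closure in \eqref{eq:main} cannot be dropped, even for bounded operators on trees.

\end{document}
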